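# The Cost of Destroying Resource Preservability

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ability of a free operation to preserve a quantum resource can be erased by applying random free unitaries before and after it. Hsieh, following Liu and Winter, identified the number of random bits required with the smooth log-robustness, provided that preservability cannot be activated, and asked whether this proviso can be removed. We show that the identification fails by an unbounded amount: the lower bound is false even without activation, and the upper bound becomes false with activation. We then determine the cost. It is a hypothesis-testing relative entropy evaluated only on inputs that no free unitary can move. For coherence, entanglement and athermality, our one-shot bounds match up to a shift $\eta$ of the error and a dimension-independent term $O(\log(1/\eta))$. They also hold with activation if the erased channel is required to be non-activatable. We obtain exact asymptotic rates with strong converses, including single-letter formulas for coherence and for athermality with any Hamiltonian.

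## 1 Introduction

One way to measure a resource is to ask how much noise it takes to destroy it. Groisman, Popescu and Winter used this idea to interpret the quantum mutual information [1]. In many resource theories of states, the number of random bits needed to make a state free is its smooth log-robustness [2,3].

Liu and Winter extended the task to channels [4]. Hsieh adapted it to *resource preservability*, the ability of a free operation to let some resource through [5]. Theorem 3 of Ref. [5] is the general operational statement of that framework. It bounds the destruction cost on both sides by the smooth log-robustness, assuming that preservability cannot be activated. The case with activation was left open.

Preservability has since been applied to communication, informational non-equilibrium and incompatibility [6–8]. The asymptotics of the smooth channel robustness, studied by Gour and Winter [9], has recently been settled in broad generality [10,11]. To our knowledge, Refs. [4,5] remain the only general bounds on the destruction cost itself.

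Channels differ from states in one respect that matters here. Noise can be applied *before* a channel, and can steer the user away from the inputs on which the channel performs well. The robustness is a worst case over all inputs and does not register this. We therefore ask:

> *Which inputs determine the cost of destroying a channel's ability to preserve a resource?*

We find that only the inputs invariant under all free unitaries matter. The main new step turns a small error on these inputs into a small diamond-norm error, using a number of unitaries that does not depend on the dimension.

Section 2 recalls the framework, and Sec. 3 gives the counterexamples. Section 4 contains the main theorem. Section 5 evaluates the cost in concrete theories, and Sec. 6 concludes. Proofs are in the appendices.

## 2 Setup and Assumptions

Systems are finite-dimensional, logarithms are binary, and $\pi$ denotes a maximally mixed state. An *effect* is an operator $0\le P\le\mathbb I$.

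An $R$-theory has free states $\mathcal F_R$ and free operations $\mathcal O_R$, which map free states to free states. A free state is *absolutely free* if its tensor product with every free state is free. We adopt the assumptions of Ref. [5]:

- **(R1)** $\mathcal F_R$ is convex, and absolutely free states exist.
- **(R2)** Identity channels and partial traces are free.
- **(R3)** Appending an absolutely free state is free.
- **(R4)** $\mathcal O_R$ is closed under tensor products, mixtures and compositions.

The *$R$-annihilating channels* $\mathcal O_R^N$ are the free operations all of whose outputs are free. Such a channel is *absolutely* $R$-annihilating if its tensor product with every member of $\mathcal O_R^N$ stays in $\mathcal O_R^N$. These channels form the set $\widetilde{\mathcal O}_R^N$. *Activation* means $\widetilde{\mathcal O}_R^N\ne\mathcal O_R^N$.

By (R1)–(R4), both sets are convex and closed under composition with free operations on either side. The set $\widetilde{\mathcal O}_R^N$ is also closed under tensor products and contains the trace $\mathrm{tr}_A$ of any system.

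A *free unitary* will always mean a unitary channel that lies in $\mathcal O_R$ together with its inverse.

**Definition 1 (Destruction Cost [5]).** Let $\mathcal E:A\to B$ be free. The cost $C_R^\epsilon(\mathcal E)$ is the least $\log k$ for which
$$
\frac12\Big\|\sum_{i=1}^kp_i\,\mathcal U_i\circ(\mathcal E\otimes\bar\Lambda)\circ\mathcal V_i-\Lambda\Big\|_\diamond\le\epsilon \tag{1}
$$
holds for some probabilities $p_i$, free unitaries $\mathcal U_i,\mathcal V_i$, ancillary channel $\bar\Lambda:A'\to B'$ in $\widetilde{\mathcal O}_R^N$, and target $\Lambda\in\mathcal O_R^N$.

We also introduce the *absolute* cost $\widetilde C_R^\epsilon$, for which the target must lie in $\widetilde{\mathcal O}_R^N$. Clearly $C_R^\epsilon\le\widetilde C_R^\epsilon$, with equality when there is no activation.

The smooth log-robustness, written $\bar P^\delta_{D_{\max}}$ in Ref. [5], is
$$
L_R^\delta(\mathcal E)=\inf\Big\{\log\lambda:\ \lambda\Lambda-\mathcal E'\text{ is completely positive},\ \Lambda\in\mathcal O_R^N,\ \tfrac12\|\mathcal E'-\mathcal E\|_\diamond\le\delta\Big\},
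$$
where $\mathcal E'$ ranges over channels. Theorem 3 of Ref. [5] assumes that (i) there is no activation, (ii) $\mathcal O_R$ is topologically closed, and (iii) swaps of identical systems are free. It asserts that
$$
L_R^{\sqrt{\epsilon(2-\epsilon)}}(\mathcal E)\ \le\ C_R^\epsilon(\mathcal E)\ \le\ L_R^{\epsilon-\eta}(\mathcal E)+2\log\frac1\eta-1. \tag{2}
$$

We will use three families of theories, each with any class of free operations that satisfies (R1)–(R4) and the stated requirement.

- **Coherence.** The free states are diagonal in a fixed basis. Diagonal unitaries and basis permutations are free.
- **Entanglement.** Systems are bipartite, with arbitrary local dimensions. The free states are the separable ones, and local unitaries are free. Local operations with shared randomness or with classical communication are examples.
- **Athermality.** Systems are copies $S^{\otimes n}$ of a system with Hamiltonian $H$ and thermal state $\gamma$ at a finite positive temperature. The only free state is $\gamma^{\otimes n}$, and energy-preserving unitaries are free. Gibbs-preserving maps are an example.

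All three satisfy (iii). For athermality, the only $R$-annihilating channel with a given input and output is the full thermalization $\Phi_\gamma$, which always outputs the thermal state. Hence (i) holds in that case.

## 3 Destruction Cost and the Robustness

Our first result shows that Eq. (2) has to be replaced.

**Theorem 1.** *Fix $0<\epsilon<1$.*

*(a) In a theory satisfying (R1)–(R4) and (i)–(iii), there are free operations $\mathcal E_n$ such that, for every $0\le\delta<1$,*
$$
C_R^\epsilon(\mathcal E_n)\le\log\frac2\epsilon,\qquad L_R^\delta(\mathcal E_n)\ge2n+\log(1-\delta).
$$

*(b) For every $w\in(\epsilon,1)$, there is a theory satisfying (R1)–(R4), (ii) and (iii) in which the identity $\mathcal I_n$ on $n$ qubits has*
$$
L_R^0(\mathcal I_n)\le\log\frac1{1-w},\qquad C_R^\epsilon(\mathcal I_n)\ge n\log\frac32+\log\Big(1-\frac\epsilon w\Big).
$$

The proof is in Appendix A. Part (a) refutes the lower bound in Eq. (2). A variant refutes the corresponding bound in Theorem 10 of Ref. [4]. Part (b) gives a negative answer to the question of Ref. [5] about the upper bound under activation.

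The channel in (a) takes a flag $F$ of $f$ qubits and $n$ data qubits. It transmits the data only when the flag reads $0$:
$$
\mathcal E_n(\rho)=\langle0|_F\,\rho\,|0\rangle_F+\mathrm{tr}\big[(\mathbb I-|0\rangle\langle0|_F)\rho\big]\,\pi. \tag{3}
$$
A random shift of the flag makes transmission unlikely, however large $n$ is.

The example locates the gap in the earlier proof, which undoes $\mathcal U_i$ and $\mathcal V_i$ term by term. A dilation that records $i$ allows one to undo $\mathcal U_i$. Undoing $\mathcal V_i$ requires an input that depends on $i$, and Eq. (1) does not control such inputs.

## 4 Characterization of the Destruction Cost

### 4.1 Destruction Cost: The Invariant Inputs

**Definition 2 (Invariant Input).** An *invariant input* $\sigma$ assigns a state $\sigma_A$ to every system $A$, so that $\sigma_{AA'}=\sigma_A\otimes\sigma_{A'}$ and $\sigma_A$ commutes with every free unitary on $A$. We write $\Omega_R$ for the set of invariant inputs.

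The assignment $\sigma_A=\pi_A$ is always invariant. Invariant inputs need not be free states.

For a map $\mathcal N$ and a state $\sigma$ on its input, write
$$
\mathcal N[\sigma]:=(\mathcal N\otimes\mathcal I)(|\psi_\sigma\rangle\langle\psi_\sigma|),\qquad|\psi_\sigma\rangle:=(\sqrt\sigma\otimes\mathbb I)|\Gamma\rangle,\qquad|\Gamma\rangle:=\sum_x|x\rangle|x\rangle .
$$
Thus $J_{\mathcal N}:=\mathcal N[\pi]$ is the Choi state. For $0<\delta\le1$, the hypothesis-testing relative entropy is
$$
D_H^{1-\delta}(\rho\|\omega):=-\log\min\{\mathrm{tr}(P\omega):0\le P\le\mathbb I,\ \mathrm{tr}(P\rho)\ge\delta\}.
$$
The quantity that replaces the robustness is
$$
Z_R^\delta(\mathcal E):=\inf_{A',\,\Lambda}\ \sup_{\sigma\in\Omega_R}D_H^{1-\delta}\big((\mathcal E\otimes\mathrm{tr}_{A'})[\sigma_{AA'}]\,\big\|\,\Lambda[\sigma_{AA'}]\big), \tag{4}
$$
where $\Lambda:AA'\to B$ ranges over $\mathcal O_R^N$. We define $\widetilde Z_R^\delta$ in the same way with $\widetilde{\mathcal O}_R^N$. The system $A'$ will drop out in all our applications.

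For achievability, we need the free unitaries to average a single observable efficiently. The following is a quantitative form of the Dixmier property of operator algebras (see Ref. [12]), with ancillas allowed.

**Definition 3 (Mixing Theory).** An $R$-theory is *mixing* with function $m(\eta)$ if the following holds. For every system $A$, effect $X$ on $A$, and $0<\eta\le1$, there are a system $A'$ and $m\le m(\eta)$ free unitaries $V_j$ on $AA'$ with
$$
\frac1m\sum_{j=1}^mV_j^\dagger(X\otimes\mathbb I_{A'})V_j\le\Big(\sup_{\sigma\in\Omega_R}\mathrm{tr}(\sigma_AX)+\eta\Big)\mathbb I. \tag{5}
$$

The unitaries may depend on $X$, but $m(\eta)$ depends on neither $X$ nor $A$. We can now state the main result, which is proved in Appendix B.

**Theorem 2.** *Let $\mathcal E$ be a free operation, and let $0<\eta<\epsilon$ with $\epsilon+\eta\le1$. In every theory satisfying (R1)–(R4),*
$$
C_R^\epsilon(\mathcal E)\ge Z_R^{\epsilon+\eta}(\mathcal E)-2\log\frac2\eta,\qquad\widetilde C_R^\epsilon(\mathcal E)\ge\widetilde Z_R^{\epsilon+\eta}(\mathcal E)-2\log\frac2\eta. \tag{6}
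$$
*If the theory also satisfies (iii) and is mixing, then*
$$
C_R^\epsilon(\mathcal E)\le\widetilde C_R^\epsilon(\mathcal E)\le\widetilde Z_R^{\epsilon-\eta}(\mathcal E)+2\log\frac1\eta+\log m\Big(\frac{\eta^2}{128}\Big)+1. \tag{7}
$$

Without activation, Eqs. (6) and (7) determine the cost of Definition 1. With activation, they determine the absolute cost. Both error parameters tend to $\epsilon$ as $\eta\to0$, so the square root in Eq. (2) is also gone.

The robustness still bounds the new quantity from above:
$$
Z_R^\delta\le L_R^{\delta-\eta}+\log\frac1\eta\qquad(0<\eta\le\delta).
$$
Indeed, if $\lambda\Lambda$ dominates a channel within distance $\delta-\eta$ of $\mathcal E$, then $\mathrm{tr}(P\mathcal E[\sigma])\ge\delta$ implies $\lambda\,\mathrm{tr}(P\Lambda[\sigma])\ge\eta$.

The protocol behind Eq. (7) has two stages. First, $\mathcal E$ is hidden among $k-1$ copies of an annihilating channel. This is the convex split of Refs. [4,13], but we take $k$ only large enough to handle invariant inputs. Second, we randomize the joint input so that every input behaves almost as well.

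Dimension independence is essential in the second stage. The joint input consists of $k$ systems, so even a number of unitaries logarithmic in its dimension would double the leading term of the cost.

### 4.2 Destruction Cost: The Mixing Theories

**Theorem 3.** *Coherence, entanglement and athermality are mixing with $m(\eta)\le c\,\eta^{-5}$, where $c$ is a universal constant. In these theories,*
$$
\widetilde Z_R^{\epsilon+\eta}(\mathcal E)-2\log\frac2\eta\ \le\ \widetilde C_R^\epsilon(\mathcal E)\ \le\ \widetilde Z_R^{\epsilon-\eta}(\mathcal E)+12\log\frac1\eta+c' \tag{8}
$$
*for $\epsilon,\eta$ as in Theorem 2 and a universal constant $c'$.*

The proof, in Appendix C, uses the paving theorem of Marcus, Spielman and Srivastava [14] and the strong asymptotic freeness of Collins and Male [15]. The constants do not depend on the channel, the dimension, the Hamiltonian or the temperature.

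## 5 Applications

Below, $D$ is the quantum relative entropy and $\mathsf S$ is the von Neumann entropy.

### 5.1 Coherence and Entanglement Preservability

In these theories the free unitaries act irreducibly, so $\pi$ is the only invariant input. Although the error in Eq. (1) is a worst case over inputs, the cost is then governed by the Choi state alone. Let $\mathcal J_n$ be the closure of the set of Choi states of channels $A^{\otimes n}\to B^{\otimes n}$ in $\widetilde{\mathcal O}_R^N$.

**Theorem 4.** *For coherence and entanglement, $\widetilde Z_R^\delta(\mathcal E)=\min_{\omega\in\mathcal J_1}D_H^{1-\delta}(J_{\mathcal E}\|\omega)$. For every $0<\epsilon<1$,*
$$
\lim_{n\to\infty}\frac1n\widetilde C_R^\epsilon(\mathcal E^{\otimes n})=\lim_{n\to\infty}\frac1n\min_{\omega\in\mathcal J_n}D(J_{\mathcal E}^{\otimes n}\|\omega). \tag{9}
$$
*For coherence, $C_R^\epsilon=\widetilde C_R^\epsilon$, and the limit equals $\mathsf S(J_{\Delta\circ\mathcal E})-\mathsf S(J_{\mathcal E})$, where $\Delta$ is the complete dephasing.*

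See Appendix D for the proof. Entanglement preservability can be activated, so it was outside the scope of Eq. (2). For example, resetting Alice's system annihilates entanglement, and so does resetting Bob's. The tensor product of these two channels preserves entanglement between the two untouched systems.

The cost cannot in general be described by *any* preservability monotone of Ref. [5]. Consider coherence with all incoherence-preserving channels free. The channel in Eq. (3) and $\mathcal I_n$ are obtained from each other by free pre-processing, because one may append the flag $|0\rangle$. Every monotone therefore takes the same value on both.

For $2^f\ge1/\epsilon$, shifting the flag erases the first channel at cost $f$. The second costs at least $n-O(1)$ by Eq. (6), since the maximally entangled projector accepts every state of $\mathcal J_1$ with probability at most $2^{-n}$.

### 5.2 Application to Thermodynamics

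Let $|x\rangle$ be an eigenbasis of $H$, with energies $E_x$. Let $\mathcal G_H$ be the set of states $\sigma=\sum_xq_x|x\rangle\langle x|$ such that, for every $n$,
$$
\sum_{i=1}^nE_{x_i}=\sum_{i=1}^nE_{y_i}\quad\Longrightarrow\quad\prod_{i=1}^nq_{x_i}=\prod_{i=1}^nq_{y_i}. \tag{10}
$$
This compact set is explicit in the main cases:

- If $H\propto\mathbb I$, then $\mathcal G_H=\{\pi\}$.
- If all energy gaps are integer multiples of one unit, then $\mathcal G_H$ consists of the thermal states at all inverse temperatures in $[-\infty,\infty]$.
- Under the energy subspace condition used in Ref. [5], which says that different occupation numbers with the same sum give different energies, $\mathcal G_H$ consists of all diagonal states.

**Theorem 5.** *Let $\mathcal E:S^{\otimes a}\to S^{\otimes b}$ be a free operation of athermality, with any Hamiltonian. Then*
$$
Z_R^\delta(\mathcal E)=\sup_{\sigma\in\mathcal G_H}D_H^{1-\delta}\big(\mathcal E[\sigma^{\otimes a}]\,\big\|\,\gamma^{\otimes b}\otimes\sigma^{\otimes a}\big). \tag{11}
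$$
*For every $0<\epsilon<1$,*
$$
\lim_{n\to\infty}\frac1nC_R^\epsilon(\mathcal E^{\otimes n})=\max_{\sigma\in\mathcal G_H}D\big(\mathcal E[\sigma^{\otimes a}]\,\big\|\,\gamma^{\otimes b}\otimes\sigma^{\otimes a}\big). \tag{12}
$$
*If $H\propto\mathbb I$ and $v:=\mathrm{tr}[J_{\mathcal E}(\log J_{\mathcal E})^2]-\mathsf S(J_{\mathcal E})^2>0$, then*
$$
C_R^\epsilon(\mathcal E^{\otimes n})=nD(J_{\mathcal E}\|\pi)-\sqrt{nv}\,\varphi^{-1}(\epsilon)+O(\log n), \tag{13}
$$
*where $\varphi$ is the standard normal distribution function.*

Appendix E proves the theorem and the description of $\mathcal G_H$.

The relative entropy in Eq. (12) is the sum of two terms. One is the mutual information between output and reference. The other is the athermality $D(\mathcal E(\sigma^{\otimes a})\|\gamma^{\otimes b})$ of the output. For commensurate energy levels, it suffices to evaluate them on thermal inputs at other temperatures.

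The regularized smooth robustness is the same relative entropy maximized over *all* input states [11,16]. The two rates differ already for Eq. (3) with $H=0$ and one data qubit. The robustness rate is $2$, whereas Eq. (12) gives $2^{1-f}$.

## 6 Conclusions

The destruction cost of resource preservability is not the smooth log-robustness. In mixing theories without activation, it is the hypothesis-testing relative entropy on invariant inputs, up to dimension-independent terms. With activation, the same holds for the absolute cost. This gives exact rates for coherence and athermality, and for the absolute destruction of entanglement preservability.

Two questions remain. When activation is possible and the target may be any $R$-annihilating channel, we only bound the cost between $Z_R$ and $\widetilde Z_R$. Also, we have not established a matching upper bound for theories with few free unitaries, such as stabilizer theory, although Eq. (6) applies to them.

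## Appendix A: Proof of Theorem 1

**Part (a).** Take athermality for qubits with $H=0$ and Gibbs-preserving maps. Then $\gamma=\pi$, and (i)–(iii) hold. Choose $f$ with $1/\epsilon\le2^f<2/\epsilon$. The channel in Eq. (3) maps $\pi$ to $\pi$, so it is free.

Let $\mathcal V_j$ be the $2^f$ cyclic shifts of the flag basis. Then
$$
2^{-f}\sum_j\mathcal E_n\circ\mathcal V_j=2^{-f}\,\mathrm{tr}_F+(1-2^{-f})\,\Phi_\pi .
$$
Half the diamond distance from this channel to $\Phi_\pi$ is at most $2^{-f}\le\epsilon$. Hence $C_R^\epsilon(\mathcal E_n)\le f\le\log(2/\epsilon)$.

Now suppose that $\frac12\|\mathcal E'-\mathcal E_n\|_\diamond\le\delta$ and that $\lambda\Phi_\pi-\mathcal E'$ is completely positive. Input the flag $|0\rangle$ and half of a maximally entangled state, and test the output for that entangled state. The test passes with probability at least $1-\delta$ for $\mathcal E'$, and with probability $4^{-n}$ for $\Phi_\pi$. Thus $\lambda\ge4^n(1-\delta)$. $\square$

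*Remark.* For the setting of Ref. [4], let the free channels be those mapping $\pi$ to $\pi$. Modify Eq. (3) so that flag $0$ prepares $|0\rangle^{\otimes n}$. The same shifts erase this channel at cost $f$. If a $\delta$-approximation is dominated by $\lambda$ times a free channel, evaluating both on $\pi$ gives $2^{-f}(1-\delta)\le\lambda2^{-n}$. The smooth log-robustness is again unbounded in $n$.

**Part (b).** Take qubits with $\gamma=\mathrm{diag}(2/3,1/3)$ and Gibbs-preserving maps as free operations. Declare an $n$-qubit state free if $\rho\ge w\gamma^{\otimes n}$. This set is convex and is preserved by free operations. The state $\gamma^{\otimes n}$ is absolutely free.

Let $\zeta=w\gamma+(1-w)|0\rangle\langle0|$, which is free. If $\rho\otimes\zeta$ is free, taking the matrix element $\langle1|\cdot|1\rangle$ on the last qubit gives $\rho\ge\gamma^{\otimes n}$, hence $\rho=\gamma^{\otimes n}$. So there are no other absolutely free states, and (R1)–(R4), (ii) and (iii) hold.

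The channel $w\Phi_\gamma+(1-w)\mathcal I_n$ is $R$-annihilating, which proves the bound on $L_R^0$. For $n=1$ it can output $\zeta$. By the previous paragraph, $\widetilde{\mathcal O}_R^N$ therefore contains only full thermalizations.

Consider any process in Eq. (1) for $\mathcal I_n$, and input $|0\cdots0\rangle$. Free unitaries commute with the thermal state, whose largest eigenvalue is nondegenerate. Hence every $\mathcal V_i$ fixes this input.

Let $G$ be the thermal state of $BB'$. The output is supported on the span of the ranges of the projectors
$$
\Pi_i=U_i\big(|0\rangle\langle0|^{\otimes n}\otimes\mathbb I_{B'}\big)U_i^\dagger .
$$
Let $\Pi$ project onto that span. Each $\Pi_i$ commutes with $G$ and satisfies $\mathrm{tr}(G\Pi_i)=(2/3)^n$. Subadditivity of rank within each eigenspace of $G$ gives $\mathrm{tr}(G\Pi)\le k(2/3)^n$.

The output of the target is at least $wG$. Testing with $\mathbb I-\Pi$ therefore gives $\epsilon\ge w[1-k(2/3)^n]$, which is the claim. $\square$

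## Appendix B: Proof of Theorem 2

### B.1 Proof of the lower bounds

Take a process satisfying Eq. (1), and set
$$
\Lambda_0:=\frac1k\sum_{i=1}^k\mathrm{tr}_{B'}\circ\mathcal U_i^{-1}\circ\Lambda\circ\mathcal V_i^{-1}.
$$
This channel $AA'\to B$ lies in $\mathcal O_R^N$. It lies in $\widetilde{\mathcal O}_R^N$ whenever $\Lambda$ does.

Fix an invariant input and abbreviate $\sigma=\sigma_{AA'}$. Since $V_i$ commutes with $\sigma$,
$$
(V_i\otimes\mathbb I)|\psi_\sigma\rangle=(\mathbb I\otimes V_i^T)|\psi_\sigma\rangle,
$$
and likewise for $V_i^\dagger$. Put $W_i=U_i\otimes V_i^T$, $\rho=(\mathcal E\otimes\bar\Lambda)[\sigma]$, $\omega=\Lambda[\sigma]$ and $\tau=\sum_ip_iW_i\rho W_i^\dagger$. Then
$$
\frac12\|\tau-\omega\|_1\le\epsilon,\qquad\Lambda_0[\sigma]=\frac1k\sum_i\mathrm{tr}_{B'}(W_i^\dagger\omega W_i).
$$

Let $P$ be any effect that accepts $(\mathcal E\otimes\mathrm{tr}_{A'})[\sigma]=\mathrm{tr}_{B'}\rho$ with probability at least $\epsilon+\eta$. With $\theta=\eta/2$, define
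$$
P_i=W_i(P\otimes\mathbb I_{B'})W_i^\dagger,\qquad\Sigma=\sum_iP_i,\qquad Q=\Sigma(\Sigma+\theta)^{-1}.
$$
The function $x/(x+\theta)$ is operator monotone on $[0,\infty)$. Hence the effect $Q$ satisfies $P_i/(1+\theta)\le Q\le\Sigma/\theta$ for every $i$. It follows that
$$
\epsilon\ge\mathrm{tr}[Q(\tau-\omega)]\ge\frac{\epsilon+\eta}{1+\theta}-\frac k\theta\,\mathrm{tr}(P\Lambda_0[\sigma]).
$$
Since $\epsilon+\eta\le1$, the first term on the right is at least $\epsilon+\eta-\theta$. Therefore $k\,\mathrm{tr}(P\Lambda_0[\sigma])\ge\eta^2/4$.

This holds for all admissible $P$ and all invariant inputs, with the same $\Lambda_0$. Both inequalities in Eq. (6) follow. $\square$

### B.2 Convex splitting

Sharp trace-distance versions of the convex-split lemma [13] are known [17,18]. We include a short proof of the form we need.

**Lemma B.1.** *Let $\rho,\omega$ be states, $s>0$, and $k>2^{D_H^{1-\delta}(\rho\|\omega)}/(4s^2)$. Then $\tau=\frac1k\sum_{i=1}^k\omega^{\otimes(i-1)}\otimes\rho\otimes\omega^{\otimes(k-i)}$ satisfies $\frac12\|\tau-\omega^{\otimes k}\|_1\le\delta+s$.*

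*Proof.* Let $T$ be an effect on the $k$ copies, and put $t=\mathrm{tr}(T\omega^{\otimes k})$. Define single-copy effects $T_i$ by
$$
\mathrm{tr}(T_i\xi)=\mathrm{tr}\big[T(\omega^{\otimes(i-1)}\otimes\xi\otimes\omega^{\otimes(k-i)})\big]\quad\text{for all operators }\xi.
$$
Let $K_i=T_i-t\mathbb I$, so that $\mathrm{tr}(\omega K_i)=0$.

Let $K_i$ act on copy $i$, and use the semi-inner product $\langle X,Y\rangle=\mathrm{tr}(\omega^{\otimes k}X^\dagger Y)$. The $K_i$ are mutually orthogonal, and $\langle K_i,T-t\mathbb I\rangle=\langle K_i,K_i\rangle$. Bessel's inequality gives
$$
\sum_i\mathrm{tr}(\omega K_i^2)\le\mathrm{tr}[\omega^{\otimes k}(T-t\mathbb I)^2]\le t(1-t)\le\tfrac14 .
$$

Now form $K=\frac1k\sum_iK_i$ on a single copy. By convexity, $\mathrm{tr}(\omega K^2)\le1/(4k)$. Let $P$ be the spectral projector of $K$ for eigenvalues above $s$. Then $\mathrm{tr}(P\omega)\le1/(4ks^2)$, so the assumption on $k$ forces $\mathrm{tr}(P\rho)<\delta$.

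Finally, $K\le\mathbb I$ implies $K\le s\mathbb I+P$. Hence $\mathrm{tr}[T(\tau-\omega^{\otimes k})]=\mathrm{tr}(\rho K)\le s+\delta$. $\square$

### B.3 From invariant inputs to all inputs

**Lemma B.2.** *In a mixing theory, let $\Theta$ be a difference of two channels $A\to B$ with $\frac12\|\Theta[\sigma_A]\|_1\le\delta$ for all $\sigma\in\Omega_R$. For $0<s\le\frac12$, there are a system $A''$ and $m\le m(s^2/2)$ free unitaries $\mathcal V_j$ on $AA''$ such that*
$$
\frac12\Big\|\frac1m\sum_{j=1}^m(\Theta\otimes\mathrm{tr}_{A''})\circ\mathcal V_j\Big\|_\diamond\le\delta+4s.
$$

*Proof.* Call a Hermitian operator $Y$ on $A$ a *majorant* of $\Theta$ if
$$
\tfrac12\|(\Theta\otimes\mathcal I)(\xi)\|_1\le\mathrm{tr}[(Y\otimes\mathbb I)\xi] \tag{14}
$$
for every $\xi\ge0$ on $A$ and any reference. It suffices to check $\xi$ of rank one. Since $(\Theta\otimes\mathcal I)(\xi)$ is traceless, the left side equals the trace of its positive part. Equivalently, it is the maximum of $\mathrm{tr}[P(\Theta\otimes\mathcal I)(\xi)]$ over effects $P$.

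*Step 1: a majorant that is tight at a given state.* This is the dual construction for the diamond norm [19]. Let $\sigma$ be any full-rank state on $A$, and put
$$
N=(\mathbb I\otimes\sigma^T)^{-1/2}\,\Theta[\sigma]_+\,(\mathbb I\otimes\sigma^T)^{-1/2},\qquad Y_0=(\mathrm{tr}_BN)^T .
$$
Then $N\ge0$ and $N\ge(\Theta\otimes\mathcal I)(|\Gamma\rangle\langle\Gamma|)$.

Every input vector can be written $|\xi\rangle=(\mathbb I\otimes K)|\Gamma\rangle$ for a linear map $K$. Thus
$$
(\Theta\otimes\mathcal I)(|\xi\rangle\langle\xi|)\le(\mathbb I\otimes K)N(\mathbb I\otimes K)^\dagger .
$$
The right side is positive and has trace $\langle\xi|Y_0|\xi\rangle$. So $Y_0\ge0$ is a majorant, and $\mathrm{tr}(\sigma Y_0)=\frac12\|\Theta[\sigma]\|_1$.

*Step 2: truncation.* The norm of $Y_0$ may be large, so we cut it off at $t=1+1/s$. Let $Q$ be the spectral projector of $Y_0$ for eigenvalues above $t$. Split an input vector into $|\xi_1\rangle=(\mathbb I-Q)|\xi\rangle$ and $|\xi_2\rangle=Q|\xi\rangle$.

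For any effect $P$, the operator $G=(\Theta^\dagger\otimes\mathcal I)(P)$ is a difference of two effects, so $\|G\|_\infty\le1$. Applying Eq. (14) to $\xi_1$ gives
$$
\begin{aligned}
\langle\xi|G|\xi\rangle&\le\langle\xi_1|Y_0|\xi_1\rangle+2\|\xi_1\|\|\xi_2\|+\|\xi_2\|^2\\
&\le\langle\xi_1|Y_0|\xi_1\rangle+s\|\xi_1\|^2+t\|\xi_2\|^2\\
&\le\langle\xi|\big(\min(Y_0,t)+s\mathbb I\big)|\xi\rangle ,
\end{aligned}
$$
where the minimum is taken spectrally. Hence $\min(Y_0,t)+s\mathbb I$ is a majorant. Its norm is at most $t+s\le2/s$, and its expectation in $\sigma$ is at most $\frac12\|\Theta[\sigma]\|_1+s$.

Let $\mathcal Y$ be the compact set of majorants with $0\le Y\le(2/s)\mathbb I$. We have shown that
$$
\min_{Y\in\mathcal Y}\mathrm{tr}(\sigma Y)\le\tfrac12\|\Theta[\sigma]\|_1+s
$$
for full-rank $\sigma$. Both sides are continuous in $\sigma$, so this holds for every state.

Choose an $s$-net $Y_1,\dots,Y_L\in\mathcal Y$ in operator norm. Then $\min_l\mathrm{tr}(\sigma_AY_l)\le\delta+2s$ for all $\sigma\in\Omega_R$.

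*Step 3: one majorant for all invariant inputs.* Let $A_1=A^{\otimes Ln}$. Consider the following measurement $\{M_l\}$ on $A_1$: measure each observable $Y_l$ on its own $n$ copies, and return an index with the smallest empirical mean.

On $\sigma_{A_1}=\sigma_A^{\otimes Ln}$, each empirical mean has standard deviation at most $1/(s\sqrt n)$. The true mean of the selected observable exceeds the minimum by at most twice the largest estimation error. Therefore
$$
\sum_l\mathrm{tr}(\sigma_{A_1}M_l)\,\mathrm{tr}(\sigma_AY_l)\le\delta+2s+\frac{2L}{s\sqrt n}\le\delta+3s
$$
for all $\sigma\in\Omega_R$, once $n$ is large enough.

Set $Y=\sum_lY_l\otimes M_l$. Then $0\le Y\le(2/s)\mathbb I$ and $\mathrm{tr}(\sigma_{AA_1}Y)\le\delta+3s$.

Moreover, $Y$ is a majorant of $\Theta\otimes\mathrm{tr}_{A_1}$. To see this, write $\mathrm{tr}_{A_1}\xi=\sum_l\mathrm{tr}_{A_1}(M_l\xi)$ and apply Eq. (14) with $Y_l$ to the $l$th term, which is positive. The measurement serves only to define $Y$. It is never performed and need not be free.

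*Step 4: averaging.* Apply Definition 3 to the effect $sY/2$ with tolerance $s^2/2$. This yields a system $A_2$ and free unitaries with
$$
\frac1m\sum_jV_j^\dagger(Y\otimes\mathbb I_{A_2})V_j\le(\delta+4s)\mathbb I .
$$
Put $A''=A_1A_2$. For any input state $\xi$, the triangle inequality and Eq. (14) bound half the trace norm of the output by
$$
\frac1m\sum_j\mathrm{tr}[(Y\otimes\mathbb I)V_j\xi V_j^\dagger]\le\delta+4s.\qquad\square
$$

### B.4 Proof of the upper bound

We may assume that $\widetilde Z_R^{\epsilon-\eta}(\mathcal E)$ is finite. Take any $A'$ and $\Lambda\in\widetilde{\mathcal O}_R^N$ for which the supremum in Eq. (4), with $\delta=\epsilon-\eta$, has a finite value $z$. Since $z\ge0$,
$$
k:=\lfloor2^z/\eta^2\rfloor+1\le2^{z+1}/\eta^2 .
$$
Define
$$
\mathcal M=\frac1k\sum_{i=1}^k\Lambda^{\otimes(i-1)}\otimes(\mathcal E\otimes\mathrm{tr}_{A'})\otimes\Lambda^{\otimes(k-i)} .
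$$
Invariant inputs factorize over the $k$ copies of $AA'$. Lemma B.1 with $s=\eta/2$ therefore shows that $\frac12\|(\mathcal M-\Lambda^{\otimes k})[\sigma]\|_1\le\epsilon-\eta/2$ for all $\sigma\in\Omega_R$.

Lemma B.2 with $s=\eta/8$ then gives $m\le m(\eta^2/128)$ free unitaries with
$$
\frac12\Big\|\frac1m\sum_j(\mathcal M\otimes\mathrm{tr}_{A''})\circ\mathcal V_j-\frac1m\sum_j(\Lambda^{\otimes k}\otimes\mathrm{tr}_{A''})\circ\mathcal V_j\Big\|_\diamond\le\epsilon .
$$

The second channel lies in $\widetilde{\mathcal O}_R^N$, by the closure properties in Sec. 2. The first has the form required in Eq. (1), with $km$ terms and
$$
\bar\Lambda=\mathrm{tr}_{A'}\otimes\Lambda^{\otimes(k-1)}\otimes\mathrm{tr}_{A''}\in\widetilde{\mathcal O}_R^N .
$$
In term $(i,j)$, the pre-processing is $\mathcal V_j$ followed by the swap of input copies $1$ and $i$. The post-processing swaps output copies $1$ and $i$. These swaps are free by (iii).

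Thus $\widetilde C_R^\epsilon(\mathcal E)\le\log(km)$. Taking the infimum over $A'$ and $\Lambda$ proves Eq. (7). $\square$

## Appendix C: Proof of Theorem 3

Equation (8) follows from Theorem 2 once $m(\eta)\le c\eta^{-5}$ is established.

### C.1 Coherence and athermality

We use the paving theorem [14, Theorem 6.1]. For each $0<t\le1$ there is $r=O(t^{-4})$ with the following property. For every Hermitian matrix $T$ with zero diagonal, there are diagonal projectors $P_1,\dots,P_r$ summing to $\mathbb I$ with $\|P_lTP_l\|_\infty\le t\|T\|_\infty$.

**Fact C.1.** *Partition an orthonormal basis into blocks with projectors $\Pi_e$. For every effect $X$ and $0<t\le1$, there are $m=O(t^{-5})$ unitaries $V_j$, each a diagonal unitary times a block-preserving permutation, such that*
$$
\frac1m\sum_jV_j^\dagger XV_j\le\Big(\max_e\frac{\mathrm{tr}(\Pi_eX)}{\mathrm{tr}\,\Pi_e}+2t\Big)\mathbb I .
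$$

*Proof.* Let $\Delta(X)$ be the diagonal part of $X$. Pave $T=X-\Delta(X)$, which has norm at most $1$. Let $\zeta$ be a primitive $r$th root of unity. Averaging over the $r$ diagonal unitaries $\sum_l\zeta^{jl}P_l$ sends $X$ to
$$
\sum_lP_lXP_l\le\Delta(X)+t\mathbb I .
$$

It remains to average $\Delta(X)$. In a block of size $d$, order its entries as $x_0\ge\dots\ge x_{d-1}$. Put $p=\lceil1/t\rceil$. For $l=0,\dots,p-1$, let the $l$th permutation shift this block cyclically by $\lfloor ld/p\rfloor$, and treat all blocks in this way simultaneously.

For $y\in[0,1]$, the set $\{i:x_i>y\}$ is an interval, say of length $\ell(y)$. The points $ld/p$ are equally spaced modulo $d$. Hence, for fixed $i$, at most $p\,\ell(y)/d+1$ values of $l$ put $i+\lfloor ld/p\rfloor$ in that interval. Integrating over $y$ gives
$$
\frac1p\sum_lx_{i+\lfloor ld/p\rfloor}\le\frac1d\sum_{i'}x_{i'}+\frac1p .
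$$
Composing the two averages uses $rp=O(t^{-5})$ unitaries. $\square$

For coherence, Fact C.1 with a single block and $t=\eta/2$ proves Eq. (5).

For athermality, the free unitaries are exactly those that commute with the total Hamiltonian. Let $X$ act on $S^{\otimes a}$, and let $\mu$ be the supremum in Eq. (5). We claim that, for large $N$, every normalized projector $\omega_N$ onto an energy eigenspace of $S^{\otimes N}$ satisfies
$$
\mathrm{tr}[\omega_N(X\otimes\mathbb I)]\le\mu+\eta/3. \tag{15}
$$
Given the claim, Eq. (5) follows by applying Fact C.1 to $X\otimes\mathbb I$, with the energy eigenspaces as blocks and $t=\eta/3$.

Suppose Eq. (15) fails for infinitely many $N$. Pass to a subsequence of violating states whose marginals on the first $n$ copies converge, for every $n$, to states $\omega^{(n)}$. These limits are consistent. They commute with all energy-preserving unitaries, including permutations of the copies. The quantum de Finetti theorem [20] gives a probability measure $\nu$ with $\omega^{(n)}=\int\sigma^{\otimes n}d\nu(\sigma)$ for all $n$.

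Let $V$ be energy-preserving on $S^{\otimes n}$. Invariance of $\omega^{(2n)}$ under $V\otimes\mathbb I$ reads
$$
\int(V\sigma^{\otimes n}V^\dagger-\sigma^{\otimes n})\otimes\sigma^{\otimes n}\,d\nu=0 .
$$
Multiply by the swap of the two factors and take the trace. This yields
$$
\int\|V\sigma^{\otimes n}V^\dagger-\sigma^{\otimes n}\|_2^2\,d\nu=0 .
$$
The integrand is continuous, so it vanishes on the support of $\nu$. Since $n$ and $V$ are arbitrary, every $\sigma$ in that support defines an invariant input. Hence $\mathrm{tr}(\omega^{(a)}X)\le\mu$, a contradiction. $\square$

### C.2 Entanglement

We use a consequence of the Collins–Male theorem [15]. Let $N$ run through the multiples of $L$. Let $z$ be an $N\times N$ unitary whose eigenvalues are the $L$th roots of unity, with equal multiplicities. Let $u_1,\dots,u_p$ be independent Haar unitaries.

Almost surely, the matrices $z_j=u_j^\dagger zu_j$ converge strongly to the generators $\lambda_j$ of the free product $\mathbb Z_L*\dots*\mathbb Z_L$ in its left regular representation. In particular, the operator norm of every fixed polynomial in the $z_j$ with matrix coefficients converges to that of the same polynomial in the $\lambda_j$.

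Let $X$ be an effect on a bipartite system. Let $g_1,\dots,g_L$ be the Weyl operators on Alice's part, and put
$$
X_l=g_l^\dagger Xg_l,\qquad\bar X=\frac1L\sum_lX_l .
$$
The effect $\bar X$ acts only on Bob's part, and $\mathrm{tr}(\pi\bar X)=\mathrm{tr}(\pi X)$.

Give Alice an ancilla $\mathbb C^N$, and let $\Pi_l$ be the spectral projectors of $z$. The unitaries $V_j=(\sum_lg_l\otimes\Pi_l)(\mathbb I\otimes u_j)$ are local, and
$$
V_j^\dagger(X\otimes\mathbb I)V_j-\bar X\otimes\mathbb I=\sum_l(X_l-\bar X)\otimes u_j^\dagger\Pi_lu_j=\sum_{r=1}^{L-1}\hat X_r\otimes z_j^r .
$$
Here the $\hat X_r$ are the Fourier coefficients of $l\mapsto X_l-\bar X$. The constant coefficient vanishes.

The limiting operators $a_j=\sum_{r=1}^{L-1}\hat X_r\otimes\lambda_j^r$ have norm $\max_l\|X_l-\bar X\|_\infty\le1$. We bound their sum by a standard free-group argument (see Ref. [21]).

Let $e_j$ project onto the reduced words that begin in the $j$th free factor. These projectors are mutually orthogonal, and $(1-e_j)a_j(1-e_j)=0$. Hence
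$$
\sum_ja_j=\sum_je_ja_j+\sum_j(1-e_j)a_je_j .
$$
The terms of the first sum have orthogonal ranges, so that sum has norm at most $\sqrt p$. The same argument applies to the adjoint of the second sum.

For some finite $N$ and some choice of the $u_j$, we therefore have
$$
\frac1p\sum_jV_j^\dagger(X\otimes\mathbb I)V_j\le\bar X\otimes\mathbb I+\frac3{\sqrt p}\,\mathbb I .
$$
Repeat the construction on Bob's side for $\bar X$. The resulting $p^2$ local unitaries average $X$ to at most $(\mathrm{tr}(\pi X)+6/\sqrt p)\mathbb I$. Taking $p=\lceil36/\eta^2\rceil$ gives $m(\eta)=O(\eta^{-4})$. $\square$

## Appendix D: Proof of Theorem 4

By irreducibility, $\Omega_R=\{\pi\}$. The state $\pi$ is absolutely free in both theories.

Given $\Lambda:AA'\to B$ in $\widetilde{\mathcal O}_R^N$, the channel $\Lambda_1=\Lambda(\cdot\otimes\pi_{A'})$ is also in $\widetilde{\mathcal O}_R^N$. Discarding the reference of $A'$ maps the two states in Eq. (4) to $J_{\mathcal E}$ and $J_{\Lambda_1}$. By data processing, a trivial $A'$ is optimal. Passing to the closure $\mathcal J_1$ changes nothing, since $2^{-D_H^{1-\delta}(\rho\|\omega)}$ is continuous in $\omega$.

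The generalized quantum Stein's lemma [22] (see also Ref. [23]) states the following. Let $\mathcal J_n$ be compact convex sets of $n$-copy states, closed under tensor products, with a full-rank state in $\mathcal J_1$. Then, for every state $\rho$ and $0<\delta<1$,
$$
\lim_n\frac1n\min_{\omega\in\mathcal J_n}D_H^{1-\delta}(\rho^{\otimes n}\|\omega)=\lim_n\frac1n\min_{\omega\in\mathcal J_n}D(\rho^{\otimes n}\|\omega).
$$
Our sets satisfy these hypotheses, since the channel with constant output $\pi$ has a full-rank Choi state. Equation (9) follows from Eq. (8) with a fixed $\eta<\min(\epsilon,1-\epsilon)$.

For coherence, a free channel is $R$-annihilating exactly when $\Delta\circ\Lambda=\Lambda$. This condition is stable under tensor products, so there is no activation. Every $\omega\in\mathcal J_n$ is invariant under dephasing of the output, and hence
$$
D(J_{\mathcal E}^{\otimes n}\|\omega)=n\big[\mathsf S(J_{\Delta\circ\mathcal E})-\mathsf S(J_{\mathcal E})\big]+D(J_{\Delta\circ\mathcal E}^{\otimes n}\|\omega).
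$$
The map $\Delta$ is a mixture of diagonal unitaries, so $\Delta\circ\mathcal E\in\mathcal O_R^N$. The minimum of the last term is therefore zero. $\square$

## Appendix E: Proof of Theorem 5

*Invariant inputs.* An operator commutes with all energy-preserving unitaries exactly when it is a function of the total Hamiltonian. Imposing this on $\sigma^{\otimes n}$ for every $n$ gives Eq. (10). Thus $\Omega_R$ is parametrized by $\mathcal G_H$.

The first and third cases listed in Sec. 5.2 are immediate. For the second, shift and rescale the energies to integers with minimum $0$ and maximum $K>0$. Let $q_{\rm b}$ and $q_{\rm t}$ be the populations of a bottom and a top level.

Compare $K$ copies of level $x$ with $E_x$ top levels and $K-E_x$ bottom levels. Equation (10) gives $q_x^K=q_{\rm t}^{E_x}q_{\rm b}^{K-E_x}$. This describes a thermal state, at inverse temperature $\pm\infty$ if $q_{\rm t}$ or $q_{\rm b}$ vanishes. Conversely, all these thermal states satisfy Eq. (10).

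*Proof of Eq. (11).* The only choice of $\Lambda$ in Eq. (4) is the full thermalization. The reference of $A'$ then contributes the same tensor factor to both states and can be dropped. Since $\sigma^T=\sigma$ in the energy basis, Eq. (11) follows.

*Proof of Eq. (12).* Put $\rho_\sigma=\mathcal E[\sigma^{\otimes a}]$ and $\omega_\sigma=\gamma^{\otimes b}\otimes\sigma^{\otimes a}$. Equation (11), applied to $\mathcal E^{\otimes n}$, gives
$$
Z_R^\delta(\mathcal E^{\otimes n})=\sup_{\sigma\in\mathcal G_H}D_H^{1-\delta}(\rho_\sigma^{\otimes n}\|\omega_\sigma^{\otimes n}).
$$
For fixed $\sigma$ and $0<\delta<1$, quantum Stein's lemma with its strong converse [24] says that the divergence on the right is $nD(\rho_\sigma\|\omega_\sigma)+o(n)$. Together with Eq. (8), this proves that the lower limit in Eq. (12) is at least the stated maximum.

For the other direction we need a bound uniform in $\sigma$. Let $\widetilde D_\alpha$ be the sandwiched Rényi divergence [25], with $1<\alpha\le2$. Additivity and data processing under a binary test give
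$$
D_H^{1-\delta}(\rho_\sigma^{\otimes n}\|\omega_\sigma^{\otimes n})\le n\widetilde D_\alpha(\rho_\sigma\|\omega_\sigma)+\frac\alpha{\alpha-1}\log\frac1\delta .
$$
Set $G_\sigma=(\gamma^{\otimes b})^{(1-\alpha)/(2\alpha)}\otimes(\sigma^{\otimes a})^{1/(2\alpha)}$. Then
$$
\begin{aligned}
\widetilde D_\alpha(\rho_\sigma\|\omega_\sigma)&=\frac1{\alpha-1}\log\mathrm{tr}\Big[\big(G_\sigma\,(\mathcal E\otimes\mathcal I)(|\Gamma\rangle\langle\Gamma|)\,G_\sigma\big)^\alpha\Big],\\
D(\rho_\sigma\|\omega_\sigma)&=a\,\mathsf S(\sigma)-\mathsf S(\rho_\sigma)-\mathrm{tr}[\mathcal E(\sigma^{\otimes a})\log\gamma^{\otimes b}].
\end{aligned}
$$
Both expressions are continuous on the compact set $\mathcal G_H$, including at singular $\sigma$. The first decreases to the second as $\alpha\downarrow1$, so the convergence is uniform by Dini's theorem. Letting $n\to\infty$ in Eq. (8) and then $\alpha\downarrow1$ proves Eq. (12).

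*Proof of Eq. (13).* Here $\mathcal G_H=\{\pi\}$. The second-order expansion of hypothesis testing [26] gives
$$
D_H^{1-\delta}(J_{\mathcal E}^{\otimes n}\|\pi^{\otimes n})=nD(J_{\mathcal E}\|\pi)-\sqrt{nv}\,\varphi^{-1}(\delta)+O(\log n),
$$
uniformly for $\delta$ in compact subsets of $(0,1)$. Use Eq. (8) with $\eta=n^{-1/2}$. Its additive terms are $O(\log n)$, and replacing $\epsilon$ by $\epsilon\pm\eta$ changes the second-order term by $O(1)$. $\square$
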